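\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand*{\thetheorem}{\Alph{theorem}}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\renewcommand{\refname}{Bibliography}
\providecommand{\C}{}
\renewcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\di}{\partial}
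\newcommand{\dibar}{\overline{\partial}}

\begin{document}

\title[K\"ahler forms on Shafarevich--Tate twists]
{K\"ahler forms on Shafarevich--Tate twists of holomorphic Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi\colon X\to\PP^n$ be a Lagrangian fibration on a hyperk\"ahler manifold
and $\Sha^0$ the identity component of its Shafarevich--Tate group. For $X$
projective and not M-special, Abasheva and Rogov proved that all twists of $X$ by
$\Sha^0$ are hyperk\"ahler and that the projective ones correspond to torsion
points. We give a short direct proof that needs no genericity assumption. Every
such twist can be glued using translations by real linear combinations of
periods. These translations change a K\"ahler form by $\di\dibar$-exact forms,
so a partition of unity on $\PP^n$ produces a K\"ahler form on the twist.
\end{abstract}

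\maketitle
\tableofcontents

\section{Introduction}

By a \emph{hyperk\"ahler manifold} we mean a simply connected compact K\"ahler
manifold $X$ whose holomorphic $2$-forms are the multiples of one symplectic form
$\sigma$. Let $\pi\colon X\to B=\PP^n$ be a Lagrangian fibration. The flows of
vertical holomorphic vector fields form a sheaf of abelian groups $Aut^0_{X/B}$
on $B$. It comes with an exponential sequence
\begin{equation}\label{exp}
0\to\Gamma\to\pi_*T_{X/B}\to Aut^0_{X/B}\to 0,
\end{equation}
and we call the sections of $\Gamma$ \emph{periods}.

\begin{definition}
The group $\Sha:=H^1(B,Aut^0_{X/B})$ is the \emph{Shafarevich--Tate group} of
$\pi$. Its \emph{connected component of unity} $\Sha^0$ is the image of
$H^1(B,\pi_*T_{X/B})$.
\end{definition}

A cocycle representing $s\in\Sha$ on a cover $B=\bigcup U_i$ prescribes a new way
of attaching the pieces $\pi^{-1}(U_i)$ to each other. The result is a compact
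complex manifold $X^s$ fibered over $B$, the \emph{Shafarevich--Tate twist} of
$X$. The space $H^1(B,\pi_*T_{X/B})\simeq H^{1,1}(B)$ is a line, so
$\Sha^0=\C/\Lambda$, where $\Lambda$ is the image of $H^1(B,\Gamma)$.

Verbitsky \cite{Ve} attached to each closed $(1,1)$-form $\alpha$ on $B$ the
\emph{degenerate twistor deformation} $(X,I_\alpha)$, whose $(0,1)$-vectors are
the kernel of $\sigma+\pi^*\alpha$. Abasheva and Rogov identified these
deformations with twists.

\begin{theorem}[Theorem \ref{degtw}]\label{A}
If $s\in\Sha^0$ is the image of $[\alpha]\in H^{1,1}(B)$, then $(X,I_\alpha)$ is
biholomorphic to $X^s$ over $B$.
\end{theorem}

Their argument for Theorem \ref{A} takes a few lines, and we repeat it for
completeness. Our purpose is a new proof of the following result.

\begin{theorem}[Theorems \ref{kahler}, \ref{projective}]\label{B}
Let $\pi\colon X\to\PP^n$ be a Lagrangian fibration on a hyperk\"ahler manifold
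and let $s\in\Sha^0$.
\begin{enumerate}
\item The twist $X^s$ is hyperk\"ahler.
\item If $X$ is projective, then $X^s$ is projective exactly when $s$ is torsion.
In particular, the projective twists form a non-empty torsor over the torsion
subgroup of $\Sha^0$.
\end{enumerate}
\end{theorem}

Building on Markman's work on manifolds of $K3^{[n]}$-type \cite{Mar}, Abasheva
and Rogov \cite[Thm.~B]{AR} proved this when $X$ is projective and not
\emph{M-special}, that is, when $H^{2,0}(X)\oplus H^{0,2}(X)$ contains no
non-zero rational class. They compute $\Lambda$ up to finite index from the
isomorphisms $R^i\pi_*\cO_X\simeq\Omega^i_B$, the local invariant cycle theorem
and the Leray spectral sequence. Their hypothesis makes $\Lambda$ dense in $\C$,
and (1) follows from the stability of K\"ahler metrics under small deformations.
For (2) they use Huybrechts' projectivity criterion.

Two proofs without this hypothesis have appeared since, and both allow a singular
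base. Soldatenkov and Verbitsky \cite{SV2} obtain a symplectic form taming $X^s$
from the Hahn--Banach theorem. They then adapt Huybrechts' theorem on
non-separated points to show that $X^s$ is bimeromorphic to a K\"ahler manifold,
and conclude by a theorem of Chiose \cite{Ch}. The middle step is now also a
special case of general results on deformations of K\"ahler manifolds with
$c_1=0$ \cite{Li,LS}. Abasheva \cite{Ab} uses the Torelli theorems together with
a theorem on limits of Lagrangian fibrations.

We construct the K\"ahler form on $X^s$ directly, in three steps.
\begin{itemize}
\item Integration along the fibers produces enough periods for $\Lambda$ to span
$\C$ over $\R$ (Corollary \ref{span}). Hence the gluing maps of $X^s$ can be
taken to be translations by real linear combinations of periods.
\item Such a translation changes a K\"ahler form of $X$ by a $\di\dibar$-exact
form (Proposition \ref{translation}).
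\item K\"ahler forms on the pieces $\pi^{-1}(U_i)$ that differ by
$\di\dibar$-exact forms can be patched (Lemma \ref{patching}).
\end{itemize}
Thus $\Lambda$ has only to span $\C$, and its density plays no role. With
rational combinations of periods, the same steps give an ample line bundle. Apart
from textbook complex geometry we quote two facts, both about the original map
$\pi$: its fibers have dimension $n$, and $R^1\pi_*K_X$ has no torsion. We need
none of the tools listed in the two preceding paragraphs, nor the
Beauville--Bogomolov--Fujiki form.

The plan has a precedent for families of tori without singular fibers. There
Nakayama determined which twists are cohomologically K\"ahler, and the analog of
the first step follows from Hodge theory on the base; see
\cite[\S 2.2, \S 3.1]{Cl}. Patching over the base is a classical device, compare
\cite{Bl} and \cite[Lemma 4.4]{Fu}. Two further ideas come from \cite{Ab}:
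torsion-freeness controls the action of vertical flows on $R^1\pi_*\cO_X$, and a
power of a line bundle can be reglued on a torsion twist. What we add is
Propositions \ref{periods} and \ref{translation}(1), which carry the first two
steps across the singular fibers without any analysis of their structure.

\medskip

Section \ref{prelim} fixes notation and contains the proof of Theorem \ref{A}.
In Section \ref{component} we construct elements of $\Lambda$. Theorem \ref{B} is
proved in Section \ref{applications}. The results of \cite{AR} on sections of
$\pi$ are a separate topic and are not discussed.

\section{Preliminaries}\label{prelim}

\subsection{Lagrangian fibrations}\label{fibrations}

From now on $X$ is a hyperk\"ahler manifold of dimension $2n$ with symplectic
form $\sigma$ and K\"ahler form $\omega$. The map $\pi\colon X\to B=\PP^n$ is
holomorphic and surjective, its fibers $F_b$ are connected, and $\sigma$ vanishes
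on the smooth ones. For $U\subset B$ open, we put $X_U:=\pi^{-1}(U)$ and write
$U^\circ$ for the set of regular values in $U$. The complement of $X_{U^\circ}$
in $X_U$ is a nowhere dense analytic subset. Let $\beta$ be the Fubini--Study
form with $\int_B\beta^n=1$, and let $\eta:=\pi^*\beta$.

Here are the two results that we quote.

\begin{prop}[{\cite[Thm.~1]{Mat}}]\label{equidim}
Let $f$ be a proper surjective morphism from a K\"ahler holomorphic symplectic
manifold of dimension $2n$ to a normal variety. If the general fiber of $f$ is
Lagrangian, then every fiber has pure dimension $n$.
\end{prop}

\begin{prop}[{\cite[Thm.~2.1]{Ko} in the projective case, \cite{Ta} in general}]
\label{torsionfree}
Let $f\colon M\to S$ be a surjective holomorphic map of compact connected complex
manifolds with $M$ K\"ahler. Then the sheaves $R^qf_*K_M$ are torsion-free.
\end{prop}

\noindent\textbf{Translations.}
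For a smooth $(1,0)$-form $a$ on $U$, define a vector field $v_a$ of type $(1,0)$
on $X_U$ by $\iota_{v_a}\sigma=\pi^*a$, and put $V_a:=v_a+\overline{v_a}$. Smooth
fibers are Lagrangian, so $d\pi(v_a)=0$ over $U^\circ$ and hence everywhere. As
$\pi$ is proper, $V_a$ has a time-one flow $e(a)\colon X_U\to X_U$, which
preserves each fiber. It is holomorphic when $a$ is.

On a smooth fiber $F_b$ the field $v_a$ is holomorphic and depends only on
$a(b)$, and these fields trivialize the tangent bundle. Thus $F_b$ is a complex
torus $T_b^*B/\Gamma_b$ for a lattice $\Gamma_b\simeq H_1(F_b,\Z)$, and $e(a)$
acts on it as the translation by $a(b)$. We have
\begin{equation}\label{flows}
e(a+a')=e(a)\circ e(a'),\qquad e(a)^*\sigma=\sigma+\pi^*da .
\end{equation}
The first identity holds on smooth fibers and therefore everywhere. The second
follows from Cartan's formula $\mathsf L_{V_a}\sigma=\pi^*da$.

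\begin{cor}\label{exact}
Let $U\subset B$ be Stein. A class in $H^1(X_U,\cO)$ that vanishes on every
smooth fiber is zero.
\end{cor}
\begin{proof}
Since $U$ is Stein, $H^1(X_U,\cO)=H^0(U,R^1\pi_*\cO_X)$. The number
$h^1(F_b,\cO)=n$ is constant on $U^\circ$, so by Grauert's base change theorem
our section vanishes on $U^\circ$. The bundle $K_X$ is trivial, and Proposition
\ref{torsionfree} shows that the section is zero.
\end{proof}

\noindent\textbf{Integration along the fibers.}
A smooth form $\psi$ on $X_U$ defines a current $\pi_*\psi$ on $U$ by
$\langle\pi_*\psi,\chi\rangle=\int\psi\wedge\pi^*\chi$. The operator $\pi_*$
commutes with $d$ and lowers the bidegree by $(n,n)$. The singular fibers form a
set of measure zero. So by Fubini's theorem $\pi_*\psi$ is a form with locally
integrable coefficients, given on $U^\circ$ by ordinary integration along the
fibers. Recall also that a $\dibar$-closed current of bidegree $(1,0)$ is a
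holomorphic $1$-form.

This gives a quick proof of the following known statement
\cite[Thm.~2.1.11]{Ab}, in which $T_{X/B}:=\ker d\pi$.

\begin{lemma}\label{vertical}
The map $a\mapsto v_a$ is an isomorphism $\Omega^1_B\to\pi_*T_{X/B}$.
\end{lemma}
\begin{proof}
Injectivity is clear. Let $v$ be a vertical holomorphic vector field on $X_U$.
The form $\iota_v\sigma$ vanishes on the smooth fibers, which are compact and
connected. Over $U^\circ$ it therefore equals $\pi^*a$ for a holomorphic $1$-form
$a$. The $(1,0)$-current $\pi_*(\omega^n\wedge\iota_v\sigma)$ is $\dibar$-closed,
hence holomorphic on $U$. On $U^\circ$ it is $a$ times the positive constant
$\int_{F_b}\omega^n$. So $a$ extends to $U$, and $v=v_a$.
\end{proof}

\subsection{Shafarevich--Tate twists}

By Lemma \ref{vertical} we may regard $\Gamma$ as the sheaf of holomorphic
$1$-forms $\gamma$ with $e(\gamma)=\mathrm{id}$. By continuity, a holomorphic
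$1$-form $\gamma$ on $U$ is a period if and only if $\gamma(b)\in\Gamma_b$ for
all $b\in U^\circ$.

Let $(a_{ij})$ be a \v Cech cocycle of $\Omega^1_B$ on a cover $B=\bigcup U_i$.
Write $a_{ij}=a_j-a_i$ on $U_{ij}:=U_i\cap U_j$, where the $a_i$ are forms or
currents of bidegree $(1,0)$. The $\dibar a_i$ agree on overlaps and represent
the corresponding Dolbeault class. We identify $H^1(B,\Omega^1_B)$ with $\C$ by
\begin{equation}\label{dolbeault}
[(a_{ij})]\longmapsto t=\langle\dibar a_i,\beta^{n-1}\rangle .
\end{equation}
By (\ref{exp}) we have $\Sha^0=\C/\Lambda$, where $\Lambda$ consists of the
classes of cocycles of periods. The twist by the image of $t$ in $\Sha^0$ is
denoted by $X^t$. It is the union of the charts $X_{U_i}$, where a point $x$ of
the $i$-th chart lying over $U_{ij}$ is identified with the point $e(a_{ij})(x)$
of the $j$-th chart. Up to isomorphism over $B$, it does not depend on the
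cocycle chosen.

\subsection{Degenerate twistor deformations}

The proof below is the one in \cite{AR}; it is a form of Moser's trick, compare
\cite{SV1}.

\begin{thrm}\label{degtw}
Let $\alpha$ be a closed $(1,1)$-form on $B$ with class $t\in\C$. There are a
holomorphic symplectic form $\sigma_t$ on $X^t$ and a diffeomorphism
$\Phi\colon X\to X^t$ over $B$ such that $\Phi^*\sigma_t=\sigma+\pi^*\alpha$. In
particular, $\Phi\colon(X,I_\alpha)\to X^t$ is biholomorphic.
\end{thrm}
\begin{proof}
Cover $B$ by balls $U_i$. On each of them $\alpha$ has a $\di\dibar$-potential,
so $\alpha=da_i$ for a smooth $(1,0)$-form $a_i$. The forms $a_{ij}=a_j-a_i$ are
closed, hence holomorphic, and they represent $t$. By (\ref{flows}) the maps
$e(a_{ij})$ preserve $\sigma$, which thus defines a form $\sigma_t$ on $X^t$.
Since $e(a_j)=e(a_{ij})\circ e(a_i)$, the maps $e(a_i)$ define a diffeomorphism
$\Phi\colon X\to X^t$, and $\Phi^*\sigma_t=\sigma+\pi^*\alpha$ by (\ref{flows}).
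The last assertion holds because $\ker\sigma_t=T^{0,1}X^t$.
\end{proof}

\section{Periods and the connected component of unity}\label{component}

\subsection{Cocycles of periods}

Consider the linear functional
\[
p\colon H^{2n}(X,\C)\to\C,\qquad p(\xi):=\int_X\xi\wedge\sigma\wedge\eta^{n-1}.
\]
Let $W\subset H^{2n}(X,\Z)$ be the group of classes with zero integral over every
irreducible component of every fiber of $\pi$. This makes sense by Proposition
\ref{equidim}. These conditions are linear equations with integer coefficients,
so they also define the spans $W_\Q$ and $W_\R$ of $W$ in rational and real
cohomology.

\begin{prop}\label{periods}
$p(W)\subset\Lambda$.
\end{prop}
\begin{proof}
Let $\xi\in W$, and let $\psi$ be a closed real form representing it in real
cohomology.

\medskip\noindent\textbf{Step 1.} \emph{There are a cover $B=\bigcup U_i$ and
forms $\theta_i$ on $X_{U_i}$ such that $d\theta_i=\psi$ and the closed forms
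$\theta_j-\theta_i$ have integral cohomology classes.}

Each fiber $F_b$ is a compact analytic space of pure dimension $n$. So
integration over its $r$ components identifies $H^{2n}(F_b,\Z)$ with $\Z^r$, and
$\xi|_{F_b}=0$. As $\pi$ is proper,
$H^{2n}(F_b,\Z)=\varinjlim_{U\ni b}H^{2n}(X_U,\Z)$. Hence there is a cover for
which $\xi$ vanishes on every $X_{U_i}$.

We work with smooth singular cochains. Choose an integral cocycle $c$
representing $\xi$, integral cochains $c_i$ on $X_{U_i}$ with $\delta c_i=c$, and
a real cochain $u$ on $X$ with $\psi=c+\delta u$. By de Rham's theorem $\psi$ has
a primitive $\theta_i$ on $X_{U_i}$, and after adding a closed form to $\theta_i$
the cocycle $\theta_i-c_i-u$ is a coboundary. Then $\theta_j-\theta_i$ is
cohomologous to the integral cocycle $c_j-c_i$.

\medskip\noindent\textbf{Step 2.} \emph{Let $\theta$ be a $(2n-1)$-form on $X_U$.
Then $\pi_*(\theta\wedge\sigma)$ has bidegree $(1,0)$. If $\theta$ is closed and
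has an integral class, then $\pi_*(\theta\wedge\sigma)\in\Gamma(U)$.}

Take $b\in U^\circ$, a complexified tangent vector $w$ at $b$, and a lift
$\tilde w$ of $w$ along $F=F_b$. Put $\mu_w:=-(\iota_{\tilde w}\sigma)|_F$. For
$\gamma\in T^*_bB$ we have $\mu_w(V_\gamma)=\sigma(V_\gamma,\tilde w)=\gamma(w)$.
So $\mu_w$ is translation invariant, in particular closed, and it is zero if $w$
has type $(0,1)$. Because $\sigma|_F=0$,
\[
\pi_*(\theta\wedge\sigma)(w)=\int_F\iota_{\tilde w}(\theta\wedge\sigma)
=\int_F\theta\wedge\mu_w .
\]
The locally integrable form $\pi_*(\theta\wedge\sigma)$ thus has type $(1,0)$
almost everywhere, which is the first claim.

If $\theta$ is closed, this $(1,0)$-current is closed and hence holomorphic. If
moreover the class of $\theta$ is integral, then $\theta|_F$ is Poincar\'e dual
to some $\gamma\in H_1(F,\Z)=\Gamma_b$. In that case
$\int_F\theta\wedge\mu_w=\int_\gamma\mu_w=\gamma(w)$. So the value of
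$\pi_*(\theta\wedge\sigma)$ at each $b\in U^\circ$ lies in $\Gamma_b$, which is
the second claim.

\medskip\noindent\textbf{Step 3.} Put $a_i:=\pi_*(\theta_i\wedge\sigma)$. These
are $(1,0)$-currents, and the differences $a_j-a_i$ form a cocycle of periods.
Since $da_i=\pi_*(\psi\wedge\sigma)$, the class (\ref{dolbeault}) of this cocycle
is
\[
\langle\dibar a_i,\beta^{n-1}\rangle
=\langle\pi_*(\psi\wedge\sigma),\beta^{n-1}\rangle=p(\xi).\qedhere
\]
\end{proof}

\subsection{The real and rational spans of
\texorpdfstring{$\Lambda$}{Lambda}}

\begin{cor}\label{span}
The group $\Lambda$ spans $\C$ over $\R$.
\end{cor}
\begin{proof}
For $z\in\C$ the real form
$\xi_z:=(z\overline\sigma+\overline z\sigma)\wedge\omega^{n-1}$ has no component
of type $(n,n)$, so its class lies in $W_\R$. The preimage $Z$ of a general line
in $B$ is a submanifold of dimension $n+1$ with class $\eta^{n-1}$. Hence
\[
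p(\xi_z)=z\int_Z\sigma\wedge\overline\sigma\wedge\omega^{n-1}.
\]
The integral is a positive multiple of the squared $L^2$-norm of $\sigma|_Z$, and
$\sigma|_Z\ne0$ because $\dim Z>n$. Thus $p(W_\R)=\C$, and Proposition
\ref{periods} applies.
\end{proof}

\begin{cor}\label{rational}
If $X$ is projective, then $p(H^{2n}(X,\Q))\subset\Q\Lambda$.
\end{cor}
\begin{proof}
Let $A\subset H^{2n}(X,\Q)$ be the space of classes of type $(n,n)$. The
Lefschetz decomposition for an ample class splits $A$ into summands that are
orthogonal for the intersection form. This form is definite on each summand by
the Hodge--Riemann relations, so $H^{2n}(X,\Q)=A\oplus A^\perp$. For reasons of
type $p(A)=0$. The classes of the components of the fibers lie in $A$, so
$A^\perp\subset W_\Q$, and $p(A^\perp)\subset\Q\Lambda$ by Proposition
\ref{periods}.
\end{proof}

\section{K\"ahlerness and projectivity of twists}\label{applications}

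\subsection{Translations by combinations of periods}

By the \emph{curvature form} of a Hermitian holomorphic line bundle we mean
$\I\nabla^2$, where $\nabla$ is the Chern connection. Part (2) below is a
relative version of the theorem of the square.

\begin{prop}\label{translation}
Let $a$ be a holomorphic $1$-form on a Stein open set $U\subset B$.
\begin{enumerate}
\item If $a=\sum r_k\gamma_k$ with $r_k\in\R$ and $\gamma_k\in\Gamma(U)$, then
$e(a)^*\omega-\omega=\I\di\dibar f$ for a smooth real function $f$ on $X_U$.
\item If $\omega$ is the curvature form of a line bundle $L$ and
$ma\in\Gamma(U)$ for an integer $m>0$, then $e(a)^*L^m\simeq L^m$ on $X_U$.
\end{enumerate}
\end{prop}
\begin{proof}
For any holomorphic $1$-form $a$ on $U$ consider the real $1$-form
\[
\tau_a:=\int_0^1e(ra)^*(\iota_{V_a}\omega)\,dr,\qquad\text{so that}\qquad
d\tau_a=e(a)^*\omega-\omega .
\]
The maps $e(ra)$ and the field $v_a$ are holomorphic. Therefore
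$\tau_a^{0,1}=\int_0^1e(ra)^*(\iota_{v_a}\omega)\,dr$, and both this form and
$\iota_{v_a}\omega$ are $\dibar$-closed. Translations act trivially on the
Dolbeault cohomology of a torus, so the two forms have the same class on each
smooth fiber. Corollary \ref{exact} gives
\begin{equation}\label{linear}
[\tau_a^{0,1}]=[\iota_{v_a}\omega]\quad\text{in } H^1(X_U,\cO).
\end{equation}
In particular, \emph{the class $[\tau_a^{0,1}]$ is linear in $a$}.

\medskip\noindent\textbf{(1)} Put $\tau:=\tau_a-\sum r_k\tau_{\gamma_k}$. Each
$\tau_{\gamma_k}$ is closed because $e(\gamma_k)=\mathrm{id}$, so
$d\tau=e(a)^*\omega-\omega$. By (\ref{linear}), $\tau^{0,1}=\dibar g$ for some
function $g$. The coefficients $r_k$ are real, so $\tau$ is real and equals
$\dibar g+\di\overline g$. Hence
$d\tau=\di\dibar(g-\overline g)=\I\di\dibar(2\operatorname{Im}g)$.

\medskip\noindent\textbf{(2)} Identify the smooth bundles $e(ra)^*L$ with $L$ by
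parallel transport along the flow lines of $V_a$. The pullbacks of the Chern
connection become connections $\nabla_r$ on $L$. Their derivative in $r$ is the
pullback of the curvature contracted with $V_a$, namely
$-\I e(ra)^*(\iota_{V_a}\omega)$. Hence $\nabla_1=\nabla_0-\I\tau_a$, and
$e(a)^*L\otimes L^{-1}$ is the trivial smooth bundle with the holomorphic
structure $\dibar-\I\tau_a^{0,1}$. By (\ref{linear}) its isomorphism class is
additive in $a$. Its $m$-th power is therefore $e(ma)^*L\otimes L^{-1}$, which is
trivial.
\end{proof}

\subsection{Patching over the base}

\begin{lemma}\label{patching}
Let $\pi_Y\colon Y\to B$ be a twist of $X$ and $B=\bigcup U_i$ a finite open
cover. Suppose that each $Y_i:=\pi_Y^{-1}(U_i)$ carries a K\"ahler form
$\omega_i$.
\begin{enumerate}
\item If $\omega_j-\omega_i=\I\di\dibar f_{ij}$ on $Y_i\cap Y_j$ for smooth real
functions $f_{ij}$, then $Y$ is K\"ahler.
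\item If $\omega_i$ is the curvature form of a line bundle $L_i$ on $Y_i$, and
$L_i\simeq L_j$ as holomorphic bundles on $Y_i\cap Y_j$, then $Y$ is projective.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1.} A pluriharmonic function on $\pi_Y^{-1}(U)$ is constant on the
fibers by the maximum principle. It descends to a continuous function on $U$ that
is pluriharmonic on $U^\circ$, and hence on $U$ by removal of singularities. The
same holds for holomorphic functions.

In case (1), the functions $f_{ij}+f_{jk}-f_{ik}$ are pluriharmonic. They
therefore define a \v Cech $2$-cocycle of the sheaf $\mathcal H$ of real
pluriharmonic functions on $B$. We have $H^2(B,\cO_B)=H^3(B,\R)=0$, so the exact
sequence
\[
0\to\R\to\cO_B\xrightarrow{\ \operatorname{Im}\ }\mathcal H\to0
\]
gives $H^2(B,\mathcal H)=0$. After refining the cover and subtracting
pluriharmonic functions from the $f_{ij}$, we may assume that
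$f_{ij}+f_{jk}=f_{ik}$.

\medskip\noindent\textbf{Step 2.} Let $(\rho_k)$ be the pullback to $Y$ of a
partition of unity subordinate to $(U_k)$. The functions
$u_i:=\sum_k\rho_kf_{ik}$ on $Y_i$ satisfy $u_i-u_j=f_{ij}$. Hence
\[
\Omega:=\omega_i+\I\di\dibar u_i
\]
is a well-defined closed real $(1,1)$-form on $Y$. By the Leibniz rule, it is the
sum of $\sum_k\rho_k\omega_k$ and of terms with a factor $\di\rho_k$,
$\dibar\rho_k$ or $\di\dibar\rho_k$. These factors are pulled back from $B$. So
$\Omega$ is positive on $\ker d\pi_Y$ at every point of $Y$, critical or not.

The unit tangent vectors on which the Hermitian form of $\Omega$ is non-positive
thus form a compact set disjoint from $\ker d\pi_Y$. On this set the semipositive
form $\pi_Y^*\beta$ has a positive lower bound. Therefore
$\Omega+N\pi_Y^*\beta$ is a K\"ahler form for $N\gg0$, which proves (1).

\medskip\noindent\textbf{Step 3.} In case (2), choose isomorphisms
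$L_i\simeq L_j$. On triple overlaps they compose to invertible holomorphic
functions, which by Step 1 form a $2$-cocycle of $\cO_B^\times$. Now
$H^2(B,\cO_B^\times)=0$, since $H^2(B,\cO_B)=H^3(B,\Z)=0$. After refining the
cover and rescaling the isomorphisms, the $L_i$ glue to a line bundle $M$ on $Y$.
Let $h_i$ be the given metric on $M|_{Y_i}=L_i$, and apply Step 2 to
$f_{ij}=\log(h_i/h_j)$. The resulting $\Omega$ is the curvature form of the
metric $\prod_kh_k^{\rho_k}$ on $M$. So $M\otimes\pi_Y^*\cO_B(N)$ is positive for
$N\gg0$, and $Y$ is projective by Kodaira's embedding theorem.
\end{proof}

\subsection{K\"ahler twists}

\begin{thrm}\label{kahler}
The twist $X^t$ is hyperk\"ahler for every $t\in\C$.
\end{thrm}
\begin{proof}
By Corollary \ref{span}, $t$ is represented by a cocycle
$a_{ij}=r\gamma_{ij}+r'\gamma'_{ij}$, where $r,r'\in\R$ and $(\gamma_{ij})$,
$(\gamma'_{ij})$ are cocycles of periods. We may assume that the cover consists
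of finitely many coordinate balls, so that the sets $U_{ij}$ are Stein. Let
$\omega_i$ be the copy of $\omega$ on the $i$-th chart of $X^t$. In that chart
\[
\omega_j-\omega_i=e(a_{ij})^*\omega-\omega .
\]
Proposition \ref{translation}(1) and Lemma \ref{patching}(1) show that $X^t$ is
K\"ahler.

By Theorem \ref{degtw}, $X^t\simeq(X,I_{t\beta})$ is simply connected and
holomorphic symplectic. The complex structures $I_{t\beta}$ depend smoothly on
$t$ and all admit K\"ahler metrics, so their Hodge numbers are constant. Thus
$h^{2,0}(X^t)=1$.
\end{proof}

\subsection{Projective twists}

\begin{thrm}\label{projective}
For $X$ projective and $t\in\C$, the two conditions below are equivalent.
\begin{enumerate}
\item The twist $X^t$ is projective.
\item The image of $t$ in $\Sha^0$ is torsion, that is, $t\in\Q\Lambda$.
\end{enumerate}
\end{thrm}
\begin{proof}
$\mathbf{(2)\Rightarrow(1)}$ Take for $\omega$ the curvature form of a positive
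line bundle $L$ on $X$. For some $m>0$ we can represent $t$, on a finite cover by
coordinate balls, by a cocycle $(a_{ij})$ with $ma_{ij}\in\Gamma(U_{ij})$. Let
$L_i$ be the copy of $L^m$ on the $i$-th chart of $X^t$. These bundles are
isomorphic on overlaps by Proposition \ref{translation}(2), so Lemma
\ref{patching}(2) applies.

\medskip\noindent$\mathbf{(1)\Rightarrow(2)}$ Identify $X^t$ with
$(X,I_{t\beta})$ by Theorem \ref{degtw}, and let $\ell\in H^2(X,\Z)$ be an ample
class on it. In this complex structure $\ell$ and $\eta$ have type $(1,1)$, while
$\sigma+t\eta$ has type $(2,0)$. Hence
\[
0=\int_X\ell^n\wedge(\sigma+t\eta)\wedge\eta^{n-1}
=p(\ell^n)+t\int_X\ell^n\wedge\eta^n .
\]
The last integral is the degree of $\ell$ on a smooth fiber, a non-zero integer.
As $p(\ell^n)\in\Q\Lambda$ by Corollary \ref{rational}, we get $t\in\Q\Lambda$.
\end{proof}

This completes the proof of Theorem \ref{B}.

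\begin{rmk}
Abasheva \cite[Thm.~A]{Ab} shows more generally that $X^s$ is K\"ahler whenever
$ms\in\Sha^0$ for some $m>0$. Over $B=\PP^n$ our argument gives this too. Since
$\Sha^0$ is divisible, $s=s_0+s_1$ with $s_0\in\Sha^0$ and $ms_1=0$.
Multiplication by $m$ on $Aut^0_{X/B}=\Omega^1_B/\Gamma$ is surjective with
kernel $\frac1m\Gamma/\Gamma$. So on a fine enough cover $s_1$ is represented by
maps $e(\gamma_{ij}/m)$ with $\gamma_{ij}\in\Gamma(U_{ij})$. The gluing maps of
$X^s$ can thus again be taken to be translations by real combinations of periods,
and Proposition \ref{translation}(1) and Lemma \ref{patching}(1) apply.
\end{rmk}

\end{document}
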